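\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Complete Sequences of Gluing Bifurcations in the Lorenz Equations\\ with an Additional Quadratic Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lorenz equations with an additional term $Ayz$, for which three gluing bifurcations have been observed in an electronic circuit, possess complete infinite sequences of such bifurcations. This holds for every $\sigma>0$ and every saddle index $\nu>1$, provided that $b$ is slightly smaller than $\sigma$. As $b\to\sigma$, the rescaled return map converges to $\sgn(v)(|v|^\nu-m)$, and we obtain the position and the width of the sequence asymptotically. For $\nu$ near 2 we also prove that the bifurcation values of the flow converge geometrically at the universal rate, which at $\nu=2$ is Feigenbaum's constant.
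\end{abstract}

\maketitle

\section{Introduction}

A route to chaos is usually understood first for a map and then recognized in computations or measurements on flows. For period doubling, the theory of the map yields the universal constants rigorously \cite{CEL,Lanford,Lyubich}. Deriving such a map from given equations of motion is a separate task.

For the route through \emph{gluing bifurcations} \cite{ACT,LZ,GGT}, this task has remained largely open. In a flow with mirror symmetry, two stable cycles turn into a pair of homoclinic loops of a saddle and reappear as one cycle of double length. Repetition of this event should produce loops with $2,4,8,\dots$ turns. Akhtanov, Zhanabaev and Zaks \cite{AZZ} built a circuit for the Lorenz equations with one extra quadratic term and followed three gluing bifurcations, up to a cycle with eight turns. They could neither resolve further stages nor measure the scaling constants.

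The obstacle to a proof is that the sequence is not a local phenomenon: at a fixed saddle index $\nu>1$, a small neighborhood of the first pair of loops contains no later gluing. Rigorous results on the contracting case concern geometric models \cite{Rovella}, unfoldings of loops with $\nu$ close to 1 \cite{MPS}, and a piecewise linear system \cite{BBB}. The smooth equations, in the equivalent form of \cite{LZ}, have been explored numerically \cite{Kazakov}. Shooting yields individual homoclinic orbits in Lorenz-like systems \cite{LKM,LMKM}, and a Lorenz attractor has been established analytically in a related model \cite{OT}. We know of no proof of an infinite gluing sequence for the equations of \cite{AZZ}. Here we give one for every $\nu>1$, and for $\nu$ near 2 we prove the scaling law as well.

\section{Theoretical predictions}

\subsection{General considerations}\label{general}

The standard model of the gluing route \cite{ACT,LZ} is
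\begin{equation}\label{model}
f_m(v)=\sgn(v)\,U_m(v),\qquad U_m(v)=|v|^\nu-m,\qquad \nu>1.
\end{equation}
The following notions apply to any even unimodal map $U$ with its minimum at 0. The \emph{code} is the sequence of signs of $f^j(0+)$, $j\ge0$, stopped at the first zero. For a flow, it lists the sides on which the separatrix of the saddle makes its turns. A finite code with $k$ nonzero signs corresponds to a homoclinic loop with $k$ turns. We order codes lexicographically, with $+<0<-$. Since
\[
f^j(0+)=U^j(0)\prod_{i=1}^{j-1}\sgn U^i(0),
\]
this is the usual order of the kneading sequences of $U$.

A finite code is \emph{admissible} if it occurs in (\ref{model}) with $m\ge0$; this property does not depend on $\nu$. Examples are $J_0=(+)$ and $J_{n+1}=J_n\bar J_n$, where the bar reverses all signs and the final zero is omitted. These codes increase to the Thue--Morse sequence.

We use three groups of known results. The first is kneading theory \cite{CE,MT}. In a continuous family of $C^1$ unimodal maps, every admissible code between the codes of two members occurs between these members. The entropy is a nondecreasing function of the code. It vanishes up to the Thue--Morse sequence, and it is positive for certain admissible codes with $3\cdot2^n$ turns which decrease to that sequence.

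The second is due to Smania \cite[Theorems 1.2, 1.3]{Smania}, and is classical for $\nu=2$. In (\ref{model}), parameters with an attracting cycle are dense in $[0,2^{1/(\nu-1)}]$, and $\partial_m f_m^k(0+)<0$ whenever the code is finite with $k$ turns. Consequently each admissible code $J$ occurs at exactly one value $m_J$, and the Thue--Morse code occurs at exactly one value $m_\infty$.

The third concerns the doubling operator for the maps $\psi(|v|^\nu)$ with $\psi(0)=1$:
\[
\mathcal R\psi(w)=a^{-1}\psi\bigl(\psi((-a)^\nu w)^\nu\bigr),\qquad a=\psi(1).
\]
We say that $\nu$ has \emph{property} (F) if the following holds in the space of bounded holomorphic functions on some bounded domain $\Omega\supset[0,1]$, symmetric about the real axis.
\begin{itemize}
\item[(F1)] There is a real unimodal fixed point $\psi_*$ with $\psi_*'(0)\ne0$ and $a_*=\psi_*(1)\in(-1,0)$. With $\beta=|a_*|^\nu$, the maps $w\mapsto\beta w$ and $w\mapsto\psi_*(\beta w)^\nu$ send $\overline\Omega$ into $\Omega$, and $\operatorname{Re}\psi_*(\beta w)>0$ on $\overline\Omega$.
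\item[(F2)] $D\mathcal R(\psi_*)$ has a simple eigenvalue $\delta_\nu>1$, and the rest of its spectrum lies inside the unit circle.
\item[(F3)] For some $j$, the curve $\mu\mapsto\mathcal R^j(1-\mu w)$ crosses the local stable manifold transversally at an infinitely renormalizable real map.
\item[(F4)] For some $i$, the local unstable manifold crosses transversally the set of maps with code $J_i$.
\end{itemize}
For $\nu=2$ and $\Omega=\{|w-1|<2.5\}$, the fixed point, (F2) and (F3) are due to Lanford \cite{Lanford}; for (F4) see \cite{EW,Lyubich}. The rigorous enclosures \cite{Lanford,BOT} give $\beta=0.1596\ldots$ and $|\psi_*(w)-1+1.5276\,w|<0.05$ for $|w|\le0.56$. Hence on $\beta\overline\Omega$ we have $\operatorname{Re}\psi_*>0.09$ and $|\psi_*^2-1|<0.91\cdot2.42<2.5$, which completes (F1).

\subsection{The model set of equations}

The circuit of \cite{AZZ} realizes the system
\begin{equation}\label{lz}
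\dot x=\sigma(y-x)+Ayz,\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-bz,
\end{equation}
which is invariant under $(x,y,z)\mapsto(-x,-y,z)$. For $R>1$ the eigenvalues at the origin are $\lambda>0$, $-b$ and $-(\sigma+1+\lambda)$, where $(\lambda+\sigma)(\lambda+1)=\sigma R$. We fix $\sigma>0$ and $\nu>1$, and set
\begin{equation}\label{par}
b=\sigma-\e,\qquad \lambda=b/\nu,\qquad R=(\lambda+\sigma)(\lambda+1)/\sigma .
\end{equation}
The saddle index then equals $\nu$ for all $A$. As in the experiment, $A$ is the only parameter varied along the sequence.

A value of $A$ is a \emph{gluing bifurcation with code} $J$ if the separatrices form loops with code $J$ and its mirror image, of $k$ turns each, and the following holds near these loops. For slightly smaller $A$ there are two mutually symmetric stable cycles with $k$ turns. For slightly larger $A$ there is a symmetric stable cycle with $2k$ turns. A \emph{complete sequence} is a bounded sequence $A_0<A_1<\dots$ of gluing bifurcations with codes $J_0,J_1,\dots$. Its limit is denoted by $A_\infty$.

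\begin{theorem}\label{T1}
For every $\sigma>0$, every $\nu>1$ and all sufficiently small $\e>0$ there are numbers $A_0$ and $\Delta>0$, with
\begin{equation}\label{asym}
A_0=\frac{\pi^2+o(1)}{R^2\e^2},\qquad
\ln\Delta=-\frac{\nu}{\nu-1}\,\frac{2\pi+o(1)}{\sigma}\sqrt{\frac2\e}\qquad(\e\to0),
\end{equation}
such that the following holds for $A=A_0+m\Delta$.
\begin{itemize}
\item[(a)] A return map of (\ref{lz}) has an invariant contracting $C^1$ foliation. The quotient map is $\sgn(v)U_m(v)$, where $U_m$ is even and unimodal. As $\e\to0$, $U_m(v)\to|v|^\nu-m$ in $C^1$ on bounded sets of $(v,m)$.
\item[(b)] All admissible codes $J$ occur at gluing bifurcations $A_J$, and $A_J$ increases with $J$. In particular, the values $A_n=A_{J_n}$ form a complete sequence. At $A_\infty$ the separatrix has the Thue--Morse code.
\item[(c)] As $\e\to0$, $(A_J-A_0)/\Delta\to m_J$ for each $J$, and $(A_\infty-A_0)/\Delta\to m_\infty$. The entropy of the quotient map vanishes for $A_0<A\le A_\infty$. It is positive for each fixed $m\in(m_\infty,2^{1/(\nu-1)})$ when $\e$ is small.
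\end{itemize}
\end{theorem}

In (b), one bound on $\e$ serves all codes at once. Since $m_{J_1}=1$, the scale $\Delta$ is asymptotically the distance $A_1-A_0$. Parts (a) and (b) use neither \cite{Smania} nor any computer-assisted result.

\begin{theorem}\label{T2}
Let $\nu$ have property {\rm(F)}; this is so for all $\nu$ in an interval around $2$. For every $\sigma>0$ and all sufficiently small $\e>0$, system (\ref{lz}) has a complete sequence with
\[
A_\infty-A_n=C\,\delta_\nu^{-n}\,(1+o(1))\qquad(n\to\infty),\qquad C>0 .
\]
At $A_\infty$, the distances from the $2^n$-th returns of the separatrix to the local stable manifold decrease with limiting ratio $|a_*|$. For $\nu=2$, $\delta_\nu=4.6692\ldots$ and $1/|a_*|=2.5029\ldots$
\end{theorem}

The proofs are unchanged if $\sigma$ and $\nu$ are allowed to converge to their values as $\e\to0$. The sequences therefore exist on an open set of triples $(\sigma,b,R)$.

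\section{Analytical setup}

At large $A$, system (\ref{lz}) is close to the equations of a free rigid body. We shall tune the separatrix so that, after one fast turn, it lands on the $z$-axis at a height where the axis is strongly unstable. The slow descent along the axis amplifies deviations by an exponentially large factor. This factor compresses the whole sequence into a region where the return map can be computed. Conservative limits of the Lorenz equations go back to \cite{Robbins}, and maps generated by a slow descent along the axis were derived formally in \cite{FM,Rucklidge}.

Put $x=\e X$, $y=\e Y$, $z=\e^2Z$ and $A=\alpha/\e^2$. Then
\begin{equation}\label{sc}
\dot X=-\sigma X+pY,\quad \dot Y=-Y+qX,\quad \dot Z=XY-bZ,\qquad p=\sigma+\alpha Z,\quad q=R-\e^2Z .
\end{equation}
Let $R_0$ be the value of $R$ at $\e=0$. The parameter $\alpha$ stays close to $\alpha_*=\pi^2/R_0^2$. Below, $C$ and $c$ denote positive constants independent of $\e$, and ``the separatrix'' is the branch which leaves the origin with $X,Y>0$.

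The function $W=X^2-2\sigma Z-\alpha Z^2$ satisfies
\begin{equation}\label{W}
\dot W=-2\sigma W-2\sigma(\sigma+\e)Z-2\e\alpha Z^2 .
\end{equation}
Near the origin, $Z\sim XY/(b+2\lambda)>0$ on the separatrix. By (\ref{W}), $W<0$ as long as $Z>0$, and $W<0$ excludes $Z=0$. Thus $Z>0>W$ on the whole separatrix.

Near the origin, (\ref{sc}) is a regular perturbation of the case $\e=0$. We need a holomorphic version of Shilnikov's formula for the passage near a saddle \cite{SSTC}.

\begin{lemma}\label{local}
There are $d>0$, $\gamma\in(0,1)$ and two cross-sections, depending analytically on $(\alpha,\e)$, with the following properties. The section $\Sigma^{\rm in}$ crosses the $Z$-axis and has coordinates $(u,s)$, which change sign under the symmetry. The section $\Sigma^{\rm out}$ has coordinates $(w_1,w_2)$ centered on the separatrix. The passage from $\Sigma^{\rm in}$ to $\Sigma^{\rm out}$ is holomorphic for $\operatorname{Re}u>0$, small $|u|$ and $|s|<d$, and
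\[
(w_1,w_2)=(u^\nu,0)+O(|u|^{\nu+\gamma})
\]
uniformly. Modulo the velocity, the variation along the separatrix generated by $\partial/\partial w_1$ has the form $Ce^{-bt}(\partial_Z+o(1))$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Straighten the local stable and unstable manifolds by an equivariant analytic change of coordinates, and rescale time. With $\xi=(\zeta,s)$ and $\partial_\zeta=\partial_Z$ at the origin, we get
\[
\dot u=u,\qquad \dot\xi=\bigl(-\operatorname{diag}(\nu,\nu')+B(u,\xi)\bigr)\xi,\qquad B(0,0)=0,
\]
where $\nu'=(\sigma+1+\lambda)/\lambda>\nu$. Let $\Sigma^{\rm out}$ lie in $\{u=d\}$, with $d$ small. Starting from $(u_0,\xi_0)$ with $|\xi_0|\le2d$, integrate along the segment from $0$ to $T=\ln(d/u_0)$, whose imaginary part is bounded. The vector $\tilde\xi=e^{\nu t}\xi$ obeys
\[
d\tilde\xi/dt=\bigl(\operatorname{diag}(0,\nu-\nu')+B\bigr)\tilde\xi,\qquad |B|\le Cd\,(|e^{t-T}|+|e^{-\nu t}|).
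\]
So $\tilde\xi$ and the propagators of this equation are bounded.

On the first half of the segment, replacing $B$ by $B(0,\xi)$ changes $\tilde\xi$ by $O(|u_0|^{1/2})$. The solution of the modified equation converges exponentially to $(\zeta_*(\xi_0),0)$, where $\zeta_*=\zeta+O(|\xi|^2)$ is holomorphic and even in $s$. On the second half, replacing $B$ by $B(u,0)$ costs $O(|u_0|^{\nu/2})$. The resulting linear equation has a solution which tends exponentially to $(1,0)$ in backward time. Call its final value $\mathbf e$. Then
\[
\xi(T)=(u_0/d)^\nu\bigl(\zeta_*(\xi_0)\,\mathbf e+O(|u_0|^\gamma)\bigr)
\]
for some $\gamma>0$. Take $\Sigma^{\rm in}=\{\zeta_*=d\}$, and choose linear coordinates on $\Sigma^{\rm out}$ in which $d^{1-\nu}\mathbf e=(1,0)$.
\end{proof}

\section{Results}

\subsection{The principal homoclinic loop}

We follow the separatrix through four stages: its escape from the origin, the fast turn, the landing on the axis, and the descent.

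\begin{lemma}\label{escape}
Let $\e=0$, $\alpha>0$ and $V=Z-Y^2/(2R)$. Along the separatrix, $Y$ increases to infinity, and $V,W=O(Y)$. The variation $\delta V$ at fixed $Y$, generated by $\partial/\partial w_1$, tends to a limit $c_0>0$.
\end{lemma}

\begin{proof}
In the positive octant, the off-diagonal entries of the Jacobian are nonnegative. So the velocity components $\dot X,\dot Y,\dot Z$, which are positive near the origin, stay positive. Since $Z$ increases, (\ref{W}) gives $-\sigma Z<W<0$ and $\dot W<0$.

The open octant contains no equilibrium, so the orbit is unbounded. From the bound on $W$ and from $Y<RX$ we get $Z\to\infty$ and $X\sim\sqrt\alpha Z$. Next,
\[
\dot V=-\sigma V+(2-\sigma)Y^2/(2R)=-2V+(2-\sigma)Z .
\]
By monotonicity of $Y$ and $Z$, it follows that $|V|\le CY^2$ and $|V|\le CZ$, whence $Z\asymp Y^2$. For large $Y$, therefore, $\dot Y\asymp Y^2$, $\dot X\asymp\dot Z\asymp Y^3$ and $\dot V,\dot W=O(Y^2)$. This proves $V,W=O(Y)$.

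For the variation, put
\[
n_1=\dot Y\delta Z-\dot Z\delta Y,\qquad n_2=\dot X\delta Z-\dot Z\delta X,\qquad n_3=\dot Y\delta X-\dot X\delta Y .
\]
Direct calculation gives
\[
\dot Xn_1=\dot Yn_2+\dot Zn_3,\qquad \dot n_2=-2\sigma n_2+pn_1-Xn_3,\qquad \dot n_3=-(\sigma+1)n_3+\alpha Yn_1 .
\]
Near $t=-\infty$, Lemma \ref{local} gives $n_1,n_2>0$ and $e^{(\sigma+1)t}n_3\to0$. The last equation then yields $n_3>0$ there.

Both $n_2$ and $n_3$ remain positive. They cannot vanish together, because the variation is not parallel to the velocity. At a first zero of $n_3$ we would have $\dot n_3>0$. At a first zero of $n_2$ we would have $\dot n_2=-n_3\dot W/(2\dot X)>0$. Both are impossible.

At fixed $Y$ we have $\delta V=n_1/\dot Y$ and $\delta X=n_3/\dot Y$. Hence $0<\delta X<(\dot X/\dot Z)\,\delta V\le C\delta V$ for large $Y$. Varying the equation $dV/dY=(Y^2/R-\sigma Z)/(RX-Y)$, we obtain
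\[
\frac{d\,\delta V}{dY}=-\frac{\sigma\,\delta V}{\dot Y}-\frac{R\dot V\delta X}{\dot Y^2}=O(Y^{-2})\,\delta V .
\]
So $\delta V$ has a finite positive limit.
\end{proof}

For $\e>0$, introduce $V$, $\phi$ and $h$ by
\[
\e Y=r\sin\theta,\quad R-\e^2Z=r\cos\theta,\quad r=R-\e^2V,\quad \theta=\e\phi,\quad h=\frac2\e\sin\frac\theta2 .
\]
Then $Y=rh\cos(\theta/2)$ and $Z=Rh^2/2+V\cos\theta$. At $\e=0$ this reduces to $Y=R\phi$ and to the previous $V$. System (\ref{sc}) gives
\begin{equation}\label{polar}
\dot V=\frac{Y^2}{r}-bZ\cos\theta,\qquad \dot\phi=X-\frac Yr\Bigl(\cos\theta+\frac{b\e^2Z}{r}\Bigr).
\end{equation}

\begin{lemma}\label{turn}
Let $M$ be a sufficiently large constant and $\phi_1=2\pi/\e-M/\sqrt\e$. For small $\e$ and real $\alpha$ near $\alpha_*$, the separatrix satisfies $X\asymp Z\asymp\dot\phi\asymp h^2$ on $M\le\phi\le\phi_1$. At $\phi=\phi_1$, as $\e\to0$,
\begin{equation}\label{limits}
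\e V\to\frac{2\pi}{\sqrt\alpha},\qquad \e^2W\to-4\pi R_0\sqrt\alpha,
\end{equation}
uniformly and together with the derivatives in $\alpha$. The variation at $\phi=\phi_1$ generated by $\partial/\partial w_1$ satisfies $\delta V\to c_0$ and $\e\,\delta W\to0$.
\end{lemma}

\begin{proof}
Use $\phi$ as the independent variable, with $X=(W+2\sigma Z+\alpha Z^2)^{1/2}$, and allow $V$, $W$ and $\alpha$ to be complex. Put $\chi=h^{-1}+|V|h^{-2}+|W|h^{-4}$. While $\chi$ is below a small constant,
\[
Z=\tfrac12Rh^2(1+O(\chi)),\qquad \dot\phi=\tfrac12\sqrt\alpha Rh^2(1+O(\chi)),
\]
and $X$ has the same form as $\dot\phi$. Equations (\ref{W}) and (\ref{polar}) become
\begin{equation}\label{slow}
\begin{aligned}
dV/d\phi&=\alpha^{-1/2}\bigl(1+(1-b)\cos\theta\bigr)+O(\chi),\\
dW/d\phi&=-\e\sqrt\alpha Rh^2(1+O(\chi))+O(1+|W|h^{-2}).
\end{aligned}
\end{equation}
On $[M,\phi_1]$ we have $\int h^{-2}d\phi\le C/M$, $\phi/h^2\le C/M$ and $\e h^2\le2\phi$.

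By Lemma \ref{escape}, $|V|,|W|\le CM$ at $\phi=M$, for small $\e$ and for $\alpha$ in a small complex disc around $\alpha_*$. Gronwall's inequality now gives $|V|\le C\phi$ and $|W|\le C\phi^2$, with $C$ independent of $M$. Hence $\chi\le C\phi/h^2\le C/M$. For large $M$ this justifies (\ref{slow}) on the whole interval.

Moreover, $\chi\to0$ at each fixed $\theta\in(0,2\pi)$, and $\e^2\int|W|h^{-2}d\phi=O(\sqrt\e)$. Integrating (\ref{slow}) and using dominated convergence gives (\ref{limits}). The convergence is uniform in the complex disc, so it carries over to the derivatives in $\alpha$.

For the variation, apply Cauchy's estimates to the right-hand sides of (\ref{slow}) in discs of radii $ch^2$ for $V$ and $ch^4$ for $W$. They give
\[
\begin{aligned}
d\,\delta V/d\phi&=O(h^{-2})\,\delta V+O(h^{-4})\,\delta W,\\
d\,\delta W/d\phi&=O(\e+h^{-2}+\phi^2h^{-4})\,\delta V+O(h^{-2})\,\delta W .
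\end{aligned}
\]
For $\theta\le\pi$ all four coefficients have bounded integrals, so $\delta V$ and $\delta W$ are bounded. For $\theta\ge\pi$ we have $\int h^{-4}d\phi=O(\e^{3/2})$, and the same argument applies to the pair $(\delta V,\sqrt\e\,\delta W)$. Thus $\e\,\delta W\to0$, and $d\,\delta V/d\phi=O(h^{-2})$ throughout.

For any fixed $\Phi\ge M$, therefore, $\delta V(\phi_1)-\delta V(\Phi)=O(1/\Phi+\sqrt\e)$. Let first $\e\to0$ and then $\Phi\to\infty$, and use Lemma \ref{escape}.
\end{proof}

For the landing, put $\hat X=\e X$, $\hat Y=\sqrt\e\,Y$, $\hat Z=\e Z$ and $\tau=t/\sqrt\e$. In these variables, (\ref{sc}) is a regular $O(\sqrt\e)$ perturbation of
\begin{equation}\label{hat}
\hat X'=\alpha\hat Z\hat Y,\qquad \hat Y'=R_0\hat X,\qquad \hat Z'=\hat X\hat Y .
\end{equation}
This system has the first integrals $\hat V=\hat Z-\hat Y^2/(2R_0)$ and
\[
F=\hat X^2-\alpha\hat Z^2+\alpha\hat V^2=\hat X^2-\frac{\alpha(\hat Z+\hat V)}{2R_0}\,\hat Y^2 .
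\]
By Lemma \ref{turn}, the point of the separatrix at $\phi_1$ converges to a point with
\begin{equation}\label{F}
\hat X>0,\qquad \hat Y=-R_0M,\qquad \hat V=2\pi/\sqrt\alpha,\qquad F=4\pi(\pi-R_0\sqrt\alpha).
\end{equation}

\begin{lemma}\label{loop}
For small $\e$ there is $\alpha_0=\alpha_*+o(1)$ at which the separatrix stays in $Q=\{X>0,\ Y<0\}$ after $\phi_1$ and returns to the origin.
\end{lemma}

\begin{proof}
In $Q$ we have $p,q>0$ along the separatrix, so that $\dot X\le-\sigma X$, $d|Y|/dt\le-|Y|$ and $\dot Z\le-bZ$. If the separatrix stays in $Q$, it tends to the origin. Otherwise it leaves transversally through one of the faces $Y=0$ and $X=0$; it cannot reach their common edge, which is invariant. Each kind of exit is an open condition on $\alpha$.

In (\ref{hat}), $F>0$ leads to exit through $\hat Y=0$, and $F<0$ leads to exit through $\hat X=0$. By (\ref{F}), for small $\e$ the two kinds of exit occur at the two ends of any given small interval around $\alpha_*$. Since the interval is connected, at some point of it there is no exit.
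\end{proof}

Let $G=(G_1,G_2)$ be the map from $\Sigma^{\rm out}$ to $\Sigma^{\rm in}$ along this loop, regarded as a function of $(w_1,w_2,\alpha)$. Put $k_1=\partial G_1/\partial w_1$ and $k_2=-\partial G_1/\partial\alpha$ at $(0,0,\alpha_0)$.

\begin{lemma}\label{amp}
There is $K$, with $\ln K\sim(2\pi/\sigma)\sqrt{2/\e}$, such that
\[
\e^CK\le k_1,k_2\le\e^{-C}K .
\]
The map $G$ is holomorphic and uniformly bounded for $|w_1|+|w_2|+|\alpha-\alpha_0|<\e^C/K$. Also, $G(0,0,\alpha_0)=(0,O(e^{-c/\sqrt\e}))$.
\end{lemma}

\begin{proof}
\emph{Alignment of the variations.} The limiting orbit of (\ref{hat}) has $F=0$ and converges exponentially to $(0,0,2R_0)$. Consider the variations generated by $\e^{-1}\partial/\partial w_1$ and by $-\partial/\partial\alpha$, including $\delta\alpha$ as a fourth component. By Lemma \ref{turn} and (\ref{F}), both converge to variations of (\ref{hat}) with $\delta F>0$.

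The coefficient matrix of the limiting variational equation converges exponentially to a diagonalizable matrix with one positive, one negative and two zero eigenvalues. By Levinson's theorem \cite{CL}, each solution is either bounded or asymptotic to a growing multiple of the unstable eigenvector $(g_0,1,0,0)$, where $g_0=\sqrt{2\alpha_*}$. Now $\delta F$ is constant, while
\[
dF=2\hat X\bigl(d\hat X+g_0\,d\hat Y+o(1)\bigr),\qquad \hat X\to0+ .
\]
So both variations are unbounded and align with the positive multiples of $(g_0,1,0,0)$.

Fix a small $\kappa>0$. Choose $t_2$ at a large but fixed $\tau$-distance after $\phi_1$. For small $\e$, the orbit at $t_2$ is then within $\kappa$ of $(0,0,2R_0)$ in the hatted variables, and the directions of both variations are within $\kappa$ of $(g_0,1,0,0)$.

\emph{The descent.} Let $t_3$ be the time of arrival at $\Sigma^{\rm in}$. Since $\dot Z\le-bZ$, we have $t_3-t_2=O(|\ln\e|)$. Put
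\[
g=\sqrt{p/q},\qquad \omega=\sqrt{pq},\qquad N=X/g+|Y| .
\]
As $Z$ decreases, so does $g$, and (\ref{sc}) gives
\[
\frac d{dt}(gN)\le-\omega\,gN,\qquad \frac d{dt}(e^{bt}Z)=-e^{bt}X|Y|,\qquad X|Y|\le gN^2 .
\]
At $t_2$ we have $gN\le C\kappa/\e$. As long as $Z\asymp1/\e$, we have $g\asymp\omega\asymp\e^{-1/2}$, and therefore
\[
N\le C\kappa\,\e^{-1/2}e^{-c(t-t_2)/\sqrt\e},\qquad \int X|Y|\,dt\le C\kappa^2/\e .
\]
The second bound shows that $Z\asymp1/\e$ persists until $t_2+1$. From then on $N=O(e^{-c/\sqrt\e})$, which proves the last assertion of the lemma. On the whole of $[t_2,t_3]$ we obtain
\[
N\le C\kappa\omega,\qquad \int N\,dt=O(1),\qquad Z=\frac{2R_0}{\e}e^{-b(t-t_2)}(1+O(\kappa)).
\]

Define $\Gamma(t)=\int_{t_2}^t\omega\,dt$ for $t\ge t_2$, $\Gamma=0$ before $t_2$, and $K=e^{\Gamma(t_3)}$. Since $\omega=\sqrt{R\alpha Z}\,(1+O(\e))+O(1)$,
\[
\ln K=\frac2\sigma\sqrt{\frac{2R_0^2\alpha_*}{\e}}\,(1+O(\kappa)+o(1)).
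\]
A change of $\kappa$ alters $\ln K$ only by $O(1)$. This gives the stated asymptotics.

\emph{Growth of the variations.} The vector $\mathbf v=(\delta X,\,g\,\delta Y,\,\delta Z,\,\delta\alpha/\e)$ satisfies
\begin{equation}\label{var}
\dot{\mathbf v}=\omega\,(v_2,v_1,0,0)+O\bigl((1+N)|\mathbf v|\bigr).
\end{equation}
Here we used $\e Z=O(1)$ and $\dot g/g=O(1+N)$. The latter follows from $X\le CZ$, a consequence of $W<0$. So the propagator of (\ref{var}) from $t'$ to $t$ is bounded by $\e^{-C}e^{\Gamma(t)-\Gamma(t')}$.

Write $\mathbf v=v_+(1,1,0,0)+\mathbf v_\perp$, with orthogonal summands. Both variations start in the cone $|\mathbf v_\perp|\le v_+/2$, with $c\le v_+\le C/\e$ before the normalization by $\e^{-1}$. By (\ref{var}), this cone is invariant while $(1+N)/\omega$ is small, that is, until $Z$ falls to some large constant. Inside the cone, $\dot v_+/v_+=\omega+O(1+N)$.

The remaining time is bounded, and $N$ is exponentially small there. Up to exponentially small relative errors, $(\delta X,\delta Y)$ then obeys a linear system with positive off-diagonal entries. So both components keep the order of $v_+$ and stay positive.

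On the axis, $u$ vanishes for all $\alpha$, and $\partial u/\partial X$, $\partial u/\partial Y$ are positive for small $d$. Finally, projection onto $\Sigma^{\rm in}$ along the flow does not change $\delta u$, because $u\equiv0$ on this part of the loop. The bounds on $k_1$ and $k_2$ follow.

\emph{Holomorphy.} Before $t_2$, the equation for $(\delta X,\sqrt{1+Z}\,\delta Y,\delta Z)$ has coefficients $O(\sqrt{1+Z})$. By Lemma \ref{turn},
\[
\int\sqrt{1+Z}\,dt\le C+C\int_M^{\phi_1}\frac{d\phi}{h}=O(|\ln\e|).
\]
So the above bound on the propagator holds along the entire passage from $\Sigma^{\rm out}$ to $\Sigma^{\rm in}$.

Take complex data with $|w_1|+|w_2|+|\alpha-\alpha_0|=r_0$. Let $D$ be the running maximum of $e^{-\Gamma}$ times the deviation of the solution from the loop. The vector field is quadratic, so variation of constants gives $D\le\e^{-C_1}(r_0+KD^2)$ while the deviation is below 1. If $r_0\le\e^{2C_1+1}/K$, continuity yields $D\le2\e^{-C_1}r_0$. The deviation is then $O(\e)$ up to $t_3$, and the implicit function theorem supplies the intersection with $\Sigma^{\rm in}$.
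\end{proof}

\subsection{Sequences of gluing bifurcations}\label{seq}

We now rescale the return map, in the manner familiar from homoclinic tangencies \cite{PT}. Put $\rho=k_1^{-1/(\nu-1)}$ and
\[
u=\rho v,\qquad w_1=\rho^\nu w,\qquad w_2=\rho^{\nu+\gamma/2}w',\qquad \alpha=\alpha_0+\rho m/k_2 .
\]
Thus $A_0=\alpha_0/\e^2$ and $\Delta=\rho/(k_2\e^2)$, and (\ref{asym}) follows from Lemmas \ref{loop} and \ref{amp}.

Since $\rho^\nu=\rho/k_1$, bounded sets of $(w,w',m)$ occupy a fraction $O(\rho\e^{-C})$ of the radius of holomorphy of $G$. Let $L$ and $\Psi$ be the local and the global map in the new variables. Lemmas \ref{local} and \ref{amp} and Cauchy's estimates give
\begin{equation}\label{normal}
L(v,s)=(v^\nu,0)+O(\eta|v|^{\nu+\gamma}),\qquad \Psi(w,w')=(w-m,0)+O(\eta),
\end{equation}
where $\eta=O(e^{-c/\sqrt\e})$. These estimates hold on any fixed bounded complex set with $\operatorname{Re}v>0$ and $|s|<d$, and both maps are holomorphic in $m$. The return map is $P=\Psi\circ L$ for $v>0$, and $P(-v,-s)=-P(v,s)$.

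\begin{proof}[Proof of Theorem \ref{T1}]
(a) We use the standard graph transform for the slopes of the leaves \cite{SSTC}. Work in a box $|v|,|m|\le C_0$, $|s|\le d/2$, with $C_0$ large. By (\ref{normal}), the entries of $E=DP/(\nu|v|^{\nu-1})$ satisfy
\[
E_{11}=1+O(\eta),\qquad E_{21}=O(\eta),\qquad E_{12},E_{22}=O(\eta|v|^{1+\gamma}).
\]
Each derivative in $v$, $s$ or $m$ costs at most a factor $C/|v|$ in these bounds. A direction field $dv/ds=H(v,s,m)$ is invariant if $H=\mathcal TH$, where
\[
\mathcal TH=\frac{\bar HE_{22}-E_{12}}{E_{11}-\bar HE_{21}},\qquad \bar H=H\circ P .
\]
To define $\bar H$ everywhere, we first multiply $H$ by a smooth even cutoff in $v$, equal to 1 for $|v|\le C_0/2$ and to 0 near $|v|=C_0$.

Let $H$ lie in the unit ball of $C^{1+\gamma}$. Then $\mathcal TH=O(\eta|v|^{1+\gamma})$ and $D\mathcal TH=O(\eta|v|^\gamma)$. On each dyadic strip in $|v|$, the $\gamma$-H\"older constant of $D\mathcal TH$ is $O(\eta)$. Hence $\mathcal TH$, extended by zero at $v=0$, has $C^{1+\gamma}$ norm $O(\eta)$. The ball is closed in $C^0$, and $\mathcal T$ contracts the $C^0$ distance. So there is a unique fixed point, and it is symmetric.

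Its integral curves form a $C^1$ foliation which contains the line $v=0$. Wherever the image of $P$ lies in $|v|<C_0/2$, leaves are mapped into leaves and contracted by a factor $O(\eta)$. Let $\Pi$ be the projection along the leaves onto $s=0$. Then $U_m(v)=\Pi P(|v|,0)$ satisfies
\[
U_0(0)=0,\qquad \partial_vU_m=\nu\sgn(v)|v|^{\nu-1}(1+O(\eta)),\qquad \partial_mU_m=-1+O(\eta).
\]
This proves (a).

(b) Let $m^*$ be the first positive $m$ with $U_m^2(0)=-U_m(0)$; it equals $2^{1/(\nu-1)}+o(1)$. For $0<m\le m^*$ the interval $[U_m(0),-U_m(0)]$ is invariant. The code is $+-+-\cdots$ for small $m>0$ and $+---\cdots$ at $m^*$. Every admissible $J\ne J_0$ lies between these two, and therefore occurs.

We need the following observation.
\begin{itemize}
\item[$(*)$] If a map has a finite code, then every $C^1$-close map has either the same code or an infinite one.
\end{itemize}
Indeed, if the code has $k$ turns, the $k$-th iterate of a close map contracts a small interval around 0 into itself. The only periodic point in that interval is its fixed point.

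By $(*)$, the set of $m\in(0,m^*]$ with code $J$ is compact. Locally it is the zero set of a real analytic function, namely the $v$-coordinate of the $k$-th return of the separatrix. Its set of accumulation points is therefore both open and closed, and hence empty. So the code $J$ occurs only finitely often. Between consecutive occurrences the code stays on one side of $J$, by the intermediate value property. Define $A_J$ as the first occurrence at which the code passes from below $J$ to above $J$, and put $A_{J_0}=A_0$. Then $A_J$ increases with $J$.

At $A_J$ the number $e=f_m^k(0+)$ changes sign from positive to negative. On a small interval to the right of 0, the map $f_m^k$ increases with slope less than $1/2$. If $e>0$, it contracts $(0,2e]$ into itself. This gives a stable cycle with $k$ turns, and its mirror image. If $e<0$, then $-f_m^k$ contracts $(0,|e|]$ into itself. This gives a symmetric stable cycle with $2k$ turns. Since the leaves are contracted, these are stable cycles of the flow. Thus $A_J$ is a gluing bifurcation.

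By $(*)$, the code at $A_\infty$ is infinite. Each of its symbols is then locally constant in $A$, so it is the limit of the $J_n$.

(c) By (a) and $(*)$, every limit point of $(A_J-A_0)/\Delta$ is a parameter of (\ref{model}) with code $J$, and so equals $m_J$. Both $m_{J_n}$ and the parameters of the codes with $3\cdot2^n$ turns tend to $m_\infty$, from opposite sides. This gives the limit for $A_\infty$.

For $A_0<A\le A_\infty$ the code does not exceed the Thue--Morse sequence, so the entropy vanishes. For fixed $m>m_\infty$, the code of (\ref{model}) exceeds one of the codes with $3\cdot2^n$ turns. By (a) and $(*)$, this persists for small $\e$, so the entropy is positive.
\end{proof}

\subsection{Rate of convergence}

The quotient map is not smooth enough for (F) to be applied to it. We therefore renormalize the holomorphic pair $(\Psi,L)$ directly. The argument adapts the derivations of universality in \cite{CEL,CEK}. The additional point is that the singular factor $L$ approaches the pure power exponentially fast under rescaling.

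\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the starting level.} Take the infinitely renormalizable map of (F3). For large $j_0$, the expression of its $j_0$-th renormalization as an iterate is valid on $\Omega$, with all arguments of the power function in compact subsets of $\{\operatorname{Re}v\ne0\}$.

To see this, note that the $j$-th renormalization has this property on a thin neighborhood $\Omega_0$ of $[0,1]$, since the intermediate real iterates do not vanish. By (F1), the two inner maps of each later renormalization send $\Omega$ into a fixed compact subset. They therefore contract the hyperbolic metric uniformly, and they preserve $[0,1]$. Long compositions of them send $\Omega$ into $\Omega_0$, and the remaining arguments of the power function are controlled by (F1).

In particular, $\mathcal R^{j_0}(1-\mu w)$ depends analytically on $(\mu,\nu)$. By (F1), $\mathcal R$ itself is analytic in $(\psi,\nu)$ near the fixed point. Hyperbolicity and transversality persist under perturbation, so (F) is an open property of $\nu$. (For the persistence of hyperbolicity near even exponents, compare \cite{CS}.) Thus (F) holds near $\nu=2$.

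\emph{Step 2: the second variable.} Extend $\mathcal R$ to bounded holomorphic functions on $\Omega\times\{|w'|<1\}$ by
\[
\widetilde{\mathcal R}\psi(w,w')=a^{-1}\psi\bigl(\psi((-a)^\nu w,(-a)^{\nu+\gamma/2}w')^\nu,\,0\bigr),\qquad a=\psi(1,0).
\]
On functions independent of $w'$ this is $\mathcal R$. On perturbations $\xi$ which vanish at $w'=0$, its derivative at $\psi_*$ is
\[
\xi\mapsto I(w)\,\xi(\beta w,\beta|a_*|^{\gamma/2}w'),
\]
with a bounded holomorphic weight $I$. Differentiating the fixed point equation at $w=0$ gives $\psi_*'(0)=\beta I(0)\psi_*'(0)$, so $\beta I(0)=1$. By the Schwarz lemma, the $n$-th power of this operator has norm at most $C|a_*|^{n\gamma/2}$. So $\psi_*$ remains hyperbolic, with the same unstable manifold.

Choose real holomorphic coordinates $(\mathsf x,\mathsf y)$ at $\psi_*$ in which this manifold is $\mathsf y=0$ and the operator acts on it linearly. In an adapted norm, $\mathsf x$ is mapped to $\delta_\nu\mathsf x+O(\|\mathsf y\|)$, and $\|\mathsf y\|$ is contracted by a fixed factor.

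\emph{Step 3: renormalization of the flow.} Extend $L$ by $L(-v,-s)=L(v,s)$. The iterates of $\Psi\circ L$ then agree with those of $P$ up to sign. Put
\[
\Psi^{(0)}=\Psi,\qquad \Psi^{(n+1)}=\Psi^{(n)}\circ L\circ\Psi^{(n)},\qquad \ell_n=\Psi^{(n)}_1(0,0).
\]
Up to sign, $\ell_n$ is the $v$-coordinate of the $2^n$-th return of the separatrix. Let $l_n=\pm\ell_n$, with $\operatorname{Re}l_n>0$, and define
\[
\psi_n(w,w')=\ell_n^{-1}\Psi_1^{(n)}(l_n^\nu w,\,l_n^{\nu+\gamma/2}w').
\]
The second component of $\Psi^{(n)}$ is always a value of $\Psi_2$, and so is $O(\eta)$. By (\ref{normal}), $L$ in the variables of level $n$ equals $(v^\nu,0)+O(\eta|\ell_n|^{\gamma/2})$ on compact subsets of $\operatorname{Re}v>0$, provided that $\arg l_n$ is small. If, in addition, $\psi_n$ is near $\psi_*$, then (F1) shows that $\psi_{n+1}$ is defined, and
\begin{equation}\label{pseudo}
\psi_{n+1}=\widetilde{\mathcal R}\psi_n+O(\eta|\ell_n|^{\gamma/2}),\qquad \ell_{n+1}/\ell_n=\psi_n(1,0)+O(\eta|\ell_n|^{\gamma/2}).
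\end{equation}
For $\eta=0$ we have $\psi_0=1-m^{\nu-1}w$. By Step 1, for small $\eta$ the function $\psi_{j_0}$ is $O(\eta)$-close to its unperturbed value, for complex $m$ near the parameter of (F3).

\emph{Step 4: nested discs.} Fix a small $r>0$, and let $(\mathsf x_n,\mathsf y_n)$ be the coordinates of $\psi_n$. We claim that there are $j_1$ and nested topological discs $D_n$, $n\ge j_1$, in the $m$-plane, such that $\mathsf x_n$ maps $D_n$ biholomorphically onto $\{|\mathsf x|<r\}$, and
\begin{equation}\label{ind}
\|\mathsf y_n\|+|\mathsf x_{n+1}-\delta_\nu\mathsf x_n|\le\eta_1\kappa^{n-j_1}\qquad\text{on }D_n .
\end{equation}
Here $\kappa<1$ is fixed, and $\eta_1/r$ is as small as we wish.

For $n=j_1$ this follows from (F3) and the inclination lemma, on taking first $j_1$ large and then $\eta$ small. Suppose that it holds up to level $n$. By Rouch\'e's theorem, $\mathsf x_n\mapsto\mathsf x_{n+1}$ has a holomorphic inverse $\Lambda_n$ on $\{|\mathsf x|<r\}$, whose image is uniformly inside this disc. This defines $D_{n+1}$. Cauchy's estimate gives
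\begin{equation}\label{dist}
\Lambda_n'=\delta_\nu^{-1}\bigl(1+O(\eta_1\kappa^{n-j_1}/r)\bigr).
\end{equation}

On $D_{n+1}$, running (\ref{ind}) backwards shows that the sum of the distances $\|\psi_k-\psi_*\|$ over the levels passed is $O(r)$. By (\ref{pseudo}), $\arg l_{n+1}=O(r)$, and $|\ell_k|$ decreases geometrically. So (\ref{pseudo}) applies at level $n+1$. Together with the contraction of $\mathsf y$, it yields (\ref{ind}) at that level.

The discs shrink to a real point $\tilde m_\infty$, at which $\mathsf x_n\to0$ and $\psi_n\to\psi_*$. Hence $\ell_{n+1}/\ell_n\to a_*$ there.

\emph{Step 5: the bifurcation values.} Increasing $i$ in (F4) if necessary, we may assume that the crossing lies at $\mathsf x_*$ with $0<|\mathsf x_*|<r/2$. Let $\Theta(\mathsf x)$ be the $2^i$-th image of 0 under the map with coordinates $(\mathsf x,0)$. It has a simple zero at $\mathsf x_*$. Near this point,
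\[
\ell_{n+i}/\ell_n=\Theta(\mathsf x_n)+O(\kappa^n).
\]
For large $n$, therefore, $\ell_{n+i}$ has a simple real zero $\tilde m_{n+i}\in D_n$, and $\mathsf x_n(\tilde m_{n+i})\to\mathsf x_*$.

Pull the two points $\mathsf x_n(\tilde m_{n+i})$ and $\mathsf x_n(\tilde m_\infty)$ back by $\Lambda_{n-1},\dots,\Lambda_{j_1}$ and by $\mathsf x_{j_1}^{-1}$. Their initial difference tends to $\mathsf x_*\ne0$. The difference quotient of each $\Lambda_k$ obeys (\ref{dist}), and for fixed $k$ it converges as $n\to\infty$. The errors in (\ref{dist}) are summable. Hence $\delta_\nu^n(\tilde m_\infty-\tilde m_n)$ has a finite nonzero limit.

It remains to identify these zeros. Deform $(\Psi,L)$ linearly to the unperturbed pair in (\ref{normal}). All estimates hold along the deformation. The zeros stay simple and distinct from $\tilde m_\infty$, and no intermediate iterate vanishes. So the code at $\tilde m_n$, the direction of crossing and the sign of $\tilde m_\infty-\tilde m_n$ are those of the family (\ref{model}). By Section \ref{general}, the code is $J_n$, it is crossed upwards, and $\tilde m_n<\tilde m_\infty$.

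As in Section \ref{seq}, each $\tilde m_n$ is a gluing bifurcation, and by the limit above these values eventually increase. For the finitely many remaining $n$ we take the first crossings from Theorem \ref{T1}, which precede them.
\end{proof}

\section{Discussion and Outlook}

The three gluing bifurcations seen in the circuit suggested an infinite sequence. We have shown that the circuit equations do contain such sequences, at every saddle index above one. They also contain all other admissible loops, including secondary ones with three turns, like those reported in \cite{AZZ}. For $\nu$ near 2, the scaling constants of the flow are exactly the universal ones. The results carry over to the convection model of \cite{LZ}, with parameters $D$ and $r$ as in \cite{BBB}: for $Dr<1$, rescaling $y$ and $z$ turns it into (\ref{lz}) with $R=r(1-Dr)$ and $A=\sigma D/(1-Dr)^2$.

The theorems are asymptotic. They cover $\sigma=10$ and the experimental index $\nu=4/3$ as far as existence is concerned, but only with $b$ close to $\sigma$. They do not cover the experimental pair $\sigma=10$, $b=8/3$. By (\ref{asym}), the sequences which we construct are exponentially narrow, so they are not a practical target for measurements. We have not examined the nondegeneracy of the symmetry-breaking bifurcations between consecutive gluings. Away from $\nu=2$, the exact rate depends on property (F), which concerns only interval maps.

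Two extensions appear natural. One is to continue the loop of Lemma \ref{loop} to the parameters of the experiment. The other is to add a small term which breaks the symmetry. The two loops should then split independently, and we expect the same rescaling to lead to the two-parameter family of contracting Lorenz maps.

\end{document}
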